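# Sharp bounds on the error of EBK quantization for steep and singular power-law potentials

Claude

*Autonomous unpublished manuscript*

**Abstract.** For a rotationally invariant system, Bogomolny's transfer operator and the stationary phase approximation lead to the Einstein-Brillouin-Keller (EBK) rule. Its radial Maslov index is 2 for a smooth potential and 3 for a hard wall. We determine the sign and the largest possible size of the error of this rule for the potentials $r^k$ with $k>2$ and $-r^k$ with $-2<k<-1$. The index that would reproduce an exact level is shown to lie strictly between 2 and the corresponding value for a circular or spherical billiard, which is less than 3.07. This holds for every radial quantum number, every angular momentum and every value of $\hbar$, and neither bound can be improved. In particular, each EBK energy is a strict lower bound for the exact energy, and the two spectra interlace.

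## I. INTRODUCTION

Semiclassical quantization rules are derived for large quantum numbers, but they are often used down to the ground state. Bogomolny's transfer operator [1] is one source of such rules. Goodings and Whelan [2] diagonalized it for central potentials and showed that a stationary phase evaluation of its eigenvalues gives the EBK conditions. The resulting energies are exact for the Coulomb and harmonic potentials. For other potentials the derivation gives neither the sign nor the size of the error.

Some information about this error is available for power laws. Del Valle and Turbiner [3] recently observed numerically that the EBK energies of the three-dimensional quartic oscillator lie below the exact ones. (In three dimensions the EBK rule is the WKB rule with Langer's correction [4].) Conti and Masoero [5] proved asymptotic estimates in terms of WKB integrals for $k>2$ at large angular momentum. Envelope methods [6] give bounds for all levels, but by comparison with other quantum problems. For a hard wall, the EBK energies with index 3 are known to be lower bounds [7–9]. We know of no published proof of a corresponding statement for a smooth anharmonic power law.

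In this paper we prove such a statement, together with a sharp bound in the opposite direction. The lower bound starts from the exact quantization condition of Voros [10], as extended to arbitrary angular momentum in Ref. [11]. It uses the monotonicity and scale invariance of that condition, which Avila [12] exploited to prove the convergence of Voros's iteration. The main new step is to show that the EBK spectrum is a strict subsolution of the exact condition at every level. The upper bound comes from deforming the potential into a billiard.

The result is stated in Sec. II. In Sec. III the lower bound is reduced to an inequality involving only the classical action, and this inequality is proved in Sec. IV. The upper bound is derived in Sec. V, and Sec. VI gives applications. Two technical lemmas are proved in the Appendices.

## II. THE TRANSFER OPERATOR AND THE EFFECTIVE MASLOV INDEX

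Consider a particle of unit mass in $d\ge2$ dimensions, in the potential $V(r)=\mathrm{sgn}(k)\,g\,r^k$ with $g>0$. The radial problem depends on the angular motion only through $L=\hbar(l+d/2-1)$. We allow $L$ to be any nonnegative number. The radial action is

$$S(E)=2\int\left[2E-2V(r)-L^2/r^2\right]_+^{1/2}dr .$$

In the stationary phase approximation the eigenvalues of the transfer operator are $\exp[iS(E)/\hbar-i\sigma\pi/2]$, with $\sigma=2$ [2]. Setting them equal to unity gives the EBK energies $\hat E_n$, defined by $S(\hat E_n)=2\pi\hbar(n+\frac12)$ for $n=0,1,\dots$

Let $E_n$ be the exact level with $n$ radial nodes. We define its effective Maslov index $\sigma_n$ by

$$S(E_n)=2\pi\hbar\,(n+\sigma_n/4). \tag{2.1}$$

For the billiard with $L=\nu\hbar$ the same definition gives

$$\sigma_n^{\rm wall}(\nu)=\frac4\pi\,G_\nu(j_{\nu,n+1})-4n,\qquad G_\nu(y)=\sqrt{y^2-\nu^2}-\nu\cos^{-1}(\nu/y),$$

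where $j_{\nu,m}$ is the $m$th positive zero of the Bessel function $J_\nu$.

**Theorem.** *Let $k>2$ and $\nu=L/\hbar$, or let $-2<k<-1$ and $\nu=2L/[(k+2)\hbar]$. Then for all $n\ge0$ and $L\ge0$,*

$$2<\sigma_n<\sigma_n^{\rm wall}(\nu)\le\sigma_n^{\rm wall}(0)\le 4j_{0,1}/\pi<3.07. \tag{2.2}$$

*For fixed $n$ and $L$, $\sigma_n\to2$ as $k\downarrow2$, and $\sigma_n\to\sigma_n^{\rm wall}(\nu)$ as $k\to\infty$.*

The two ranges of $k$ are related by a well-known duality [13] and can be treated together. Write the radial wave function as $r^{1-d/2}u$. Put $x=2\ln r$ for $k>0$ and $x=(k+2)\ln r$ for $k<0$. After a shift of $x$ the radial equation becomes

$$u''+Qu=0,\qquad Q=Ee^x-e^{\rho x}-\lambda^2, \tag{2.3}$$

with $u\sim e^{\lambda x}$ as $x\to-\infty$. Here $\lambda=\nu/2$, and $\rho=(k+2)/2$ or $2/(k+2)$ respectively, so that $\rho>2$.

From now on $E>0$ denotes the coefficient in (2.3), which is an increasing function of the physical energy. The action $S/2\pi\hbar$ becomes

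$$I(E)=\frac1\pi\int Q_+^{1/2}\,dx .$$

It vanishes up to the circular-orbit energy $E_{\min}$ and increases beyond it. We shall use the abbreviations

$$\kappa=1/\rho,\qquad \alpha=2\pi\kappa\in(0,\pi),\qquad \mu=\frac1{2(1-\kappa)}\in(\tfrac12,1).$$

## III. EXACT AND SEMICLASSICAL COUNTING FUNCTIONS

Let $N(E)$ and $\hat N(E)=\lfloor I(E)+\frac12\rfloor$ count the exact and the EBK levels up to $E$. Denote the Poisson extension of a function to the upper half-plane by

$$\mathcal Pf(\zeta)=\frac1\pi\int_0^\infty \frac{f(E)\,\mathrm{Im}\,\zeta}{|E-\zeta|^2}\,dE .$$

In particular, $\pi\mathcal PN(\zeta)=\sum_j\arg(1-\bar\zeta/E_j)$.

We need the following standard facts, valid for $\rho>2$ [11]. Equation (2.3) has a solution $\psi\sim e^{-\rho x/4}\exp(-2e^{\rho x/2}/\rho)$ as $\mathrm{Re}\,x\to\infty$ in $|\mathrm{Im}\,x|<3\pi/\rho$. Its Wronskian with $u$ is the entire function $D(E)=D(0)\prod_j(1-E/E_j)$, of order $\mu$. Also, Weyl's law gives $E_j/\hat E_j\to1$.

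The functions $\psi(x\pm i\alpha,Ee^{\mp i\alpha})$ also solve (2.3), and their Wronskians with $u$ are $e^{\mp i\alpha\lambda}D(Ee^{\mp i\alpha})$. Their leading terms cancel as $x\to\infty$, so their sum is a multiple of $\psi$. At an eigenvalue the two Wronskians therefore add to zero. This is the exact quantization condition,

$$Z_n\equiv\mathcal PN(E_ne^{i\alpha})-2\kappa\lambda\in\mathbb Z+\tfrac12 .$$

Each term of $\mathcal PN(Ee^{i\alpha})$ increases with $E$, so $Z_{n+1}\ge Z_n+1$. At $\lambda=0$ we have $Z_0>0$. Moreover $Z_0$ is continuous in $\lambda$, because the $E_j$ are continuous and increasing in $\lambda$ and $\sum_j1/E_j$ converges. Hence $Z_0\ge\frac12$ for all $\lambda$, and

$$\mathcal PN(E_ne^{i\alpha})\ge n+\tfrac12+2\kappa\lambda. \tag{3.1}$$

The properties of the classical action that we require are collected in a lemma, proved in Appendix A. Part (a) is essentially the solution of the linearized condition given in Ref. [5].

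**Lemma 1.** (a) *For $E\ge E_{\min}$, $\ \mathcal PI(Ee^{i\alpha})=I(E)+2\kappa\lambda$.*

(b) *As a function of $\eta=\ln E$, $I$ continues to a conformal map of a domain $\Omega$ onto the first quadrant of the $s$-plane. This domain lies in the strip $0<\mathrm{Im}\,\eta<\pi-\alpha/2$. It is the region between the half-line $\eta>\ln E_{\min}$ and a graph $\Gamma$ above it, which is mapped onto the imaginary axis. The inverse $\eta(s)$ is analytic up to the boundary for $s\neq0$, and $q=1/\eta'(s)$ satisfies*

$$\mathrm{Re}\,q\ge\mu\,\mathrm{Re}\,s,\qquad \mathrm{Im}\,q\ge\mu\,\mathrm{Im}\,s,\qquad 0\le\arg q\le\arg s. \tag{3.2}$$

In the next section we show that $H=\mathcal P(I-\hat N)$ satisfies

$$H(\hat E_ne^{i\alpha})>0,\qquad n=0,1,\dots \tag{3.3}$$

The lower bound follows from this. Suppose that $E_j\le\hat E_j$ for some $j$. Since $E_j/\hat E_j\to1$, the ratio attains a minimum $c\le1$, say at $j=n$. Then $N(E)\le\hat N(E/c)$. The Poisson kernel is positive and scale invariant, so (3.3) and Lemma 1(a) give

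$$\mathcal PN(E_ne^{i\alpha})\le\mathcal P\hat N(\hat E_ne^{i\alpha})<n+\tfrac12+2\kappa\lambda .$$

This contradicts (3.1). Thus $E_n>\hat E_n$ for all $n$, which is the inequality $\sigma_n>2$.

## IV. THE LOWER BOUND

### A. A positive representation

The sawtooth $I-\hat N$ is the boundary value of $P(I)$, where

$$P(s)=\frac1\pi\arg\left(1+e^{2\pi is}\right).$$

The function $P$ is bounded and harmonic for $\mathrm{Im}\,s>0$. At $s=it$ it vanishes, and its derivative with respect to $\mathrm{Re}\,s$ is $2/(e^{2\pi t}+1)$.

Define $v$ on the upper half of the energy plane to be $P(I)$ on $e^\Omega$ and zero elsewhere. Then $v$ is bounded and has the same boundary values as $H$. Its Laplacian is the positive measure $2\,dt/(e^{2\pi t}+1)$ carried by the curve $\zeta(it)$, where $\zeta(s)=e^{\eta(s)}$. The Riesz decomposition now gives a form of the Abel-Plana formula:

$$H=v+\Pi,\qquad \Pi(\zeta)=\frac1\pi\int_0^\infty\ln\left|\frac{\zeta-\overline{\zeta(it)}}{\zeta-\zeta(it)}\right|\frac{dt}{e^{2\pi t}+1}>0. \tag{4.1}$$

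This proves (3.3) unless $v$ is negative at $\zeta_*=\hat E_ne^{i\alpha}$. In particular, the proof is complete for $\rho\le3$, which includes the quartic oscillator. In that case $\alpha\ge\pi-\alpha/2$, and $\zeta_*$ lies outside $e^\Omega$.

### B. The oscillating term

Suppose now that $\zeta_*=\zeta(s_*)$, with $s_*=X+iY$ in the quadrant, and put $R=|s_*|$. The vertical segment from $\ln\hat E_n$ to $\ln\hat E_n+i\alpha$ lies in $\Omega$. Along it $\mathrm{Re}\,I$ changes at the rate $-\mathrm{Im}\,q<0$, and $\ln|I|$ at the rate $-\mathrm{Im}(q/s)\ge0$. Hence $X<n+\frac12\le R$.

The value $P(s_*)$ has the sign of $\sin2\pi X$. It can therefore be negative only if, for some integer $m$ with $1\le m\le n$,

$$m-\tfrac12<X<m,\qquad R\ge m+\tfrac12,\qquad\text{and so}\quad Y^2>m+\tfrac14. \tag{4.2}$$

In this case $e^{-2\pi Y}<0.0009$, and

$$\pi|P(s_*)|\le1.001\,|\sin2\pi X|\,e^{-2\pi Y}.$$

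The competing term is estimated in Appendix B.

**Lemma 2.** *If (4.2) holds, then $\pi\,\Pi(\zeta_*)>0.00284\,XY/(\sqrt m\,R^4)$.*

It remains to check that

$$F\equiv\frac{XYe^{2\pi Y}}{\sqrt m\,R^4}\ge353\,|\sin2\pi X|. \tag{4.3}$$

At fixed $X$, $F$ increases with $Y$ for $Y\ge1$. For $m\ge2$ we lower $Y$ to $(m+\frac14)^{1/2}$ and obtain

$$F\ge(m-\tfrac12)(m+\tfrac12)^{-4}\exp\left[2\pi(m+\tfrac14)^{1/2}\right].$$

The right-hand side increases with $m$ and exceeds 475 at $m=2$.

For $m=1$ we lower $Y$ to $Y_0=(\frac94-X^2)^{1/2}$, which gives $F\ge\frac{16}{81}XY_0e^{2\pi Y_0}$. This bound decreases with $X$ on $[\frac12,1]$, because $Y_0/X^2<2\pi$ there. It exceeds 400 at $X=0.9$, which settles $X\le0.9$. It exceeds 248 at $X=1$, which settles $X\ge0.9$, where $|\sin2\pi X|<0.59$. This establishes (4.3), and with it (3.3).

## V. THE UPPER BOUND

### A. Deformation into a billiard

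Fix $E=E_n$ and replace $Q$ by $Ee^x-\lambda^2-\epsilon e^{\rho x}$, with $0\le\epsilon\le1$. Let $(x_-,x_+)$ be the classically allowed interval, and let $u\sim e^{\lambda x}$ be the regular solution. It has no zeros in $x\le x_-$.

Suppose that the $(n+1)$th zero $x_0$ of $u$ lies in the allowed interval, and put $z=\int_{x_-}^{x_0}Q^{1/2}dx$. At $\epsilon=0$ we have $u\propto J_\nu(2\sqrt E\,e^{x/2})$, so that $z=G_\nu(j_{\nu,n+1})$. We shall show that $z$ decreases with $\epsilon$.

Let $w$ be the solution of

$$2Qw'+Q'w=e^{\rho x} \tag{5.1}$$

that is regular at $x_-$. In the allowed interval it is $w=\frac12Q^{-1/2}\int_{x_-}^xe^{\rho x}Q^{-1/2}dx$. (For $\lambda=0$ this formula, with $x_-=-\infty$, is the definition.) Differentiating the differential equation with respect to $\epsilon$ gives

$$\frac{dx_0}{d\epsilon}=\frac1{u'(x_0)^2}\int_{-\infty}^{x_0}e^{\rho x}u^2dx,\qquad \frac{dz}{d\epsilon}=Q(x_0)^{1/2}\left[\frac{dx_0}{d\epsilon}-w(x_0)\right].$$

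We now integrate the hypervirial identity

$$\left[w(u'^2+Qu^2)-w'uu'+\tfrac12w''u^2\right]'=\left(e^{\rho x}+\tfrac12w'''\right)u^2$$

from $-\infty$, where the bracket vanishes, to $x_0$. The result is

$$\frac{dz}{d\epsilon}=-\frac{Q(x_0)^{1/2}}{2u'(x_0)^2}\int_{-\infty}^{x_0}w'''u^2\,dx. \tag{5.2}$$

To find the sign of $w'''$, put $t=e^x$ and let a subscript $j$ denote the $j$th derivative with respect to $t$. If $2Qf_1+cQ_1f>0$ for some $c>0$, and $|Q|^{c/2}f$ vanishes at $x_-$, then integration from $x_-$ shows that $f>0$ for all $x<x_+$. We apply this observation to (5.1) and its derivatives:

$$\begin{aligned}
2Qw_1+Q_1w&=t^{\rho-1},\\
2Qw_2+3Q_1w_1&=(\rho-1)t^{\rho-2}-Q_2w,\\
2Qw_3+5Q_1w_2&=(\rho-1)(\rho-2)t^{\rho-3}-4Q_2w_1-Q_3w\equiv B .
\end{aligned}$$

For $\lambda=0$ the condition at $x_-$ follows from $w_j=O(t^{\rho-1-j})$. Since $\rho>2$, we have $Q_2\le0$ and $Q_3\le0$. Thus $w$, $w_1$ and $w_2$ are positive in turn, and $t^{7/2}B$ is increasing. One more differentiation shows that $h=tw_3+\frac52w_2$ satisfies

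$$2Qh_1+7Q_1h=t^{-5/2}\left(t^{7/2}B\right)_1-5tQ_2w_2>0 .$$

Hence $h>0$, and $w'''=tw_1+t^2(h+\frac12w_2)>0$. By (5.2), $z$ is strictly decreasing.

The total action $\int_{x_-}^{x_+}Q^{1/2}dx$ also decreases with $\epsilon$, and it equals $\pi I(E_n)$ at $\epsilon=1$. Suppose that $\pi I(E_n)\ge G_\nu(j_{\nu,n+1})$. Then $z$ stays below the total action, so $x_0$ never reaches $x_+$. The eigenfunction at $\epsilon=1$ would then have $n+1$ nodes, which is impossible. This proves $\sigma_n<\sigma_n^{\rm wall}(\nu)$.

### B. Dependence on angular momentum

We compare Bessel functions from infinity, in the manner of Ref. [9]. Put $p=(y^2-\nu^2)^{1/2}$ and $z=G_\nu(y)=p-\nu\tan^{-1}(p/\nu)$. The function $f=p^{1/2}J_\nu(y)$ satisfies

$$f_{zz}+(1+W_\nu)f=0,\qquad W_\nu=\frac{(p^2+\nu^2)(p^2+5\nu^2)}{4p^6}.$$

The inequality $\tan^{-1}t\ge3t/(3+t^2)$ gives $z\le p^3/(p^2+3\nu^2)$. Hence $W_\nu\le1/(4z^2)=W_0$.

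Let $\theta_\nu(z)$ be the Prüfer angle, which equals $m\pi$ at the $m$th zero. It obeys $\theta_\nu'=1+W_\nu\sin^2\theta_\nu$. By McMahon's expansion of the zeros, $\theta_\nu-z\to\pi/4$ for every $\nu$.

Wherever $\Delta=\theta_0-\theta_\nu$ is positive, it satisfies $\Delta'\ge-\Delta/(4z^2)$, and it could not then tend to zero. Thus $\theta_\nu\ge\theta_0$ and $G_\nu(j_{\nu,m})\le j_{0,m}$. Also $\theta_0'\ge1$, so $j_{0,n+1}\le j_{0,1}+n\pi$. This completes the proof of (2.2).

### C. The limiting cases

The quantities $E_n$ and $I(E)$ are continuous in $\rho$. At $\rho=2$ they are $2n+1+2\lambda$ and $E/2-\lambda$, so that $\sigma_n=2$.

As $k\to\infty$, the potential $gr^k$ tends to zero boundedly for $r<1$ and increases to infinity for $r>1$. The levels therefore tend to those of the unit billiard, and the actions converge by dominated convergence. This proves the last statement of the theorem.

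## VI. APPLICATIONS

### A. Interlacing and level counting

Since $2<\sigma_n<6$, we have

$$\hat E_n<E_n<\hat E_{n+1}$$

for every $n$ and $L$. For $k=4$ and $d=3$ the first inequality proves the observation of Ref. [3]. More precisely, the number of levels up to any energy satisfies

$$\lfloor I(E)+0.234\rfloor\le N(E)\le\lfloor I(E)+\tfrac12\rfloor .$$

Summing over $l$ with the appropriate degeneracies encloses the full counting function between two lattice-point counts. In the same sense, the semiclassical transfer operator never predicts too few levels.

### B. The $1/r^2$ potential and the flux line

A term $c/(2r^2)$ in the potential replaces $L^2$ by $L^2+c$. In two dimensions a flux line of strength $\delta$ gives $L=|m\hbar-\delta|$. Both modifications were considered in Ref. [2]. The theorem covers them whenever the new $L^2$ is nonnegative and the regular solution is taken at the origin.

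### C. States with $L=0$

For the $m=0$ states in two dimensions the action is elementary. In physical units, for $k>2$, the theorem reads

$$(n+\tfrac12)\pi<\sqrt{\frac\pi2}\,\frac{\Gamma(1+1/k)}{\Gamma(3/2+1/k)}\,\frac{E_n^{1/2+1/k}}{\hbar\,g^{1/k}}<j_{0,n+1}.$$

## VII. DISCUSSION

The five systems for which Ref. [2] obtained exact energies all reduce to (2.3) with $\rho=2$. We have shown that this agreement is lost at every level, and always in the same direction, as soon as $\rho$ exceeds 2.

The semiclassical Maslov index jumps from 2 to 3 when a steep potential is replaced by a wall. The effective index has no such jump. It varies continuously with $k$, from 2 at the oscillator to the billiard value, and it never leaves the interval between them.

The exponents treated here are those for which the calculations in Appendix A of Ref. [2] found the angle traversed per radial cycle to decrease with angular momentum. This classical monotonicity was proved by Castelli and Rojas [14]. It is an ingredient of Lemma 1, and so it also governs the sign of the quantum correction.

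For $-1<k<2$ the angle $\alpha$ exceeds $\pi$ and the comparison argument of Sec. III does not apply. We make no claim about that range or about sums of powers. Our bounds also refer only to the stationary phase form of the transfer operator.

## APPENDIX A: THE RADIAL ACTION AT COMPLEX ENERGY

In this Appendix we prove Lemma 1. For $\lambda=0$, scaling gives $I\propto e^{\mu\eta}$. Part (b) is then immediate, with $q=\mu s$. Part (a) holds because the Poisson extension of $E^\mu$ to the ray of angle $\alpha$ is $E^\mu\sin\mu(\pi-\alpha)/\sin\mu\pi=E^\mu$.

Let $\lambda>0$, and shift $\eta=\xi+iy$ so that $\eta=0$ corresponds to

$$E_{\min}=\lambda^{2(1-\kappa)}\kappa^{-\kappa}(1-\kappa)^{\kappa-1}.$$

The scaling relation $I(c^{1/\mu}E,c\lambda)=cI(E,\lambda)$ gives

$$\frac{dI}{d\eta}=\mu(I+\lambda\Theta),\qquad \Theta=-\frac{\partial I}{\partial\lambda}=\frac\lambda\pi\int_{Q>0}Q^{-1/2}dx. \tag{A1}$$

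The function $\Theta$ is proportional to the apsidal angle. It is zero for $\eta<0$.

**Monotonicity of $\Theta$.** Integrating first over $E$ and then over $x$ produces two beta functions. One finds $\int_0^\infty\Theta e^{-p\eta}d\eta=T(p)/p$, where

$$T(p)=\frac{\Gamma(1+\kappa p)\,\Gamma(\frac12+(1-\kappa)p)}{\sqrt\pi\,\Gamma(1+p)}\left[\kappa^\kappa(1-\kappa)^{1-\kappa}\right]^{-p}.$$

Binet's formulas turn this into

$$T(p)=\Theta_0\exp\int_0^\infty c(t)e^{-pt}\frac{dt}t,\qquad 2c(t)=\coth\frac t{2\kappa}+\frac1{\sinh\mu t}-\coth\frac t2, \tag{A2}$$

for $\mathrm{Re}\,p>-\mu$, with $\Theta_0=\sqrt{2\kappa}$.

The function $c(t)$ vanishes at $\kappa=\frac12$. With $a=t/2\kappa$ and $b=\mu t\le a$,

$$t\,\frac{\partial c}{\partial\kappa}=\frac{a^2}{\sinh^2a}-\frac{b^2\cosh b}{\sinh^2b}<0 .$$

Hence $c>0$ for $\kappa<\frac12$. Expanding the exponential in (A2) shows that $T$ is the Laplace transform of a positive measure. Thus $\Theta$ jumps to $\Theta_0$ at $\eta=0$ and then increases to $T(0)=1$.

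**Proof of (a).** Let $U(\xi,y)$ be the Poisson extension of $\Theta$. Extension to height $\alpha$ multiplies the two-sided Laplace transform by $\sin(\pi-\alpha)p/\sin\pi p$. The reflection formula for the gamma function gives

$$1-\frac{\sin(\pi-\alpha)p}{\sin\pi p}=\frac{2\kappa}{T(p)T(-p)} .$$

So $\Theta-U(\cdot,\alpha)$ has the transform $2\kappa/[pT(-p)]$ for $0<\mathrm{Re}\,p<\mu$. By (A2), $1/T(-p)$ is the transform of a finite signed measure of total mass one, supported in $\xi\le0$. Therefore

$$\Theta(\xi)=U(\xi,\alpha)+2\kappa,\qquad\xi>0. \tag{A3}$$

By (A1) and (A3), the difference $f=\mathcal PI(Ee^{i\alpha})-I(E)$ satisfies $f'=\mu f-2\kappa\mu\lambda$ for $\xi>0$. Hence $f=2\kappa\lambda+Ce^{\mu\xi}$. Now $Ie^{-\mu\xi}$ increases to a finite limit, and the extension reproduces $E^\mu$. By dominated convergence $fe^{-\mu\xi}\to0$, so $C=0$.

**Continuation of $\Theta$.** Put

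$$\Phi(\eta)=\frac1\pi\int_0^\infty\frac{\Theta(\eta')\,d\eta'}{e^{\eta'-\eta}-1}=-M+iU,\qquad0<y<2\pi,$$

and use the same integral for $y<0$. Under $y\to2\pi-y$, $U$ is odd and $M$ is even. For $0<y<\pi$ we have $M_y=U_\xi\ge0$.

Write $y=y_0+m\alpha$ with $0\le y_0\le\alpha$, and let $\eta_0=\xi+iy_0$. Define

$$\Theta(\eta)=2\kappa(m+1)+\frac{\Phi(\eta+i\alpha)+\Phi(\eta)-\Phi(\eta_0)-\Phi(\eta_0-i\alpha)}{2i}. \tag{A4}$$

For $m=0$ this is the analytic continuation of (A3), and it is analytic in the whole strip $|y|<\alpha$. The expressions for consecutive $m$ agree on their common boundary, by (A3) and the jump relation $\Phi(\xi+i0)-\Phi(\xi-i0)=2i\Theta(\xi)$. Thus (A4) continues $\Theta$ to $\xi>0$, $0\le y\le\pi-\alpha/2$. We claim that in this half-strip

$$\mathrm{Im}\,\Theta\ge0,\qquad\mathrm{Re}\,\Theta\ge\kappa/4. \tag{A5}$$

Suppressing $\xi$, we have

$$2\,\mathrm{Im}\,\Theta=M(y+\alpha)+M(y)-M(y_0)-M(\alpha-y_0).$$

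For $m=0$ this is nonnegative because $y+\alpha$ is at least as close to $\pi$ as $\alpha-y$ is. For $m\ge1$ it is nonnegative because $M(y+\alpha)\ge M(y)\ge M(\alpha)$.

For the real part,

$$2\,\mathrm{Re}\,\Theta=4\kappa(m+1)+U(y)+U(y+\alpha)+\left[U(\alpha-y_0)-U(y_0)\right].$$

The bracket is a bounded harmonic function in the strip $0<y_0<\alpha$, with boundary values $\pm[U(\xi,\alpha)-\Theta(\xi)]$. By (A3) their modulus is $2\kappa$ for $\xi>0$ and at most $\Theta_0-2\kappa$ for $\xi<0$. The bracket is therefore at least $-\Theta_0$.

For $\xi>0$ and $y\le\pi$, the bounds $\Theta_0\le\Theta\le1$ on the positive axis give

$$\tfrac12\Theta_0(1-y/\pi)\le U\le1-y/\pi .$$

Together with the oddness of $U$ about $y=\pi$, this yields $U(y)+U(y+\alpha)\ge\Theta_0-y/\pi-3\kappa/2$. Finally, $4\kappa(m+1)\ge y/\pi+2\kappa$. Adding the three estimates proves (A5).

**Proof of (b).** Equation (A1) continues $I$ to the same half-strip. Put $c_0=\mu\lambda\kappa/4$, and move vertically upward from a point $\xi>0$. As long as $I$ is in the first quadrant, (A1) and (A5) give

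$$\partial_y\,\mathrm{Im}\,I\ge c_0,\qquad\partial_y\,\mathrm{Re}\,I\le-\mu\,\mathrm{Im}\,I,\qquad\partial_y\arg I\ge\mu .$$

So $I$ first meets the imaginary axis, transversally, at a height $y(\xi)\le\pi/2\mu=\pi-\alpha/2$. This defines $\Gamma$ and $\Omega$.

Since $\mathrm{Re}\,I'\ge c_0$, the function $y(\xi)$ is increasing. It tends to zero with $\xi$, because $\mu c_0\,y(\xi)^2\le2I(\xi)$. Any point of $\Omega$ is reached from $0$ by following $\Gamma$ and then a horizontal segment. Along this path $\mathrm{Re}\,I+\mathrm{Im}\,I$ increases at a rate of at least $c_0$. Thus $I$ is a proper map of $\Omega$ to the quadrant with no critical points, and hence a conformal equivalence.

The first two inequalities in (3.2) follow from $q=\mu(s+\lambda\Theta)$. The bounded harmonic function $\arg q-\arg s$ vanishes on the real axis and is nonpositive on the imaginary axis. This gives the third.

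## APPENDIX B: ESTIMATE OF THE POSITIVE TERM

Here we prove Lemma 2. The logarithm in (4.1) equals $\ln\coth(d/2)\ge2e^{-d}$, where $d$ is the hyperbolic distance between $\zeta_*$ and $\zeta(it)$ in the upper half-plane. For $0<t\le1$ we use $d\le d_1+d_2$. Here $d_1$ is the distance from $\zeta_*$ to $\zeta(t+it)$, and $d_2$ is the distance from there to $\zeta(it)$.

As a function of $s^2$, $\zeta$ maps the upper half-plane into itself. The Schwarz-Pick lemma therefore gives

$$\cosh d_1\le\frac{R^4+4t^4}{8XYt^2}. \tag{B1}$$

To estimate $d_2$, put

$$b=\mathrm{Im}\,\eta(it),\qquad b_1=\mathrm{Im}\,\eta(t+it),\qquad\Lambda=\mathrm{Re}\,[\eta(t+it)-\eta(it)]\ge0 .$$

Then

$$\cosh d_2=\frac{\cosh\Lambda-\cos b\cos b_1}{\sin b\,\sin b_1}. \tag{B2}$$

**Bounds on $b$ and $b_1$.** By (3.2) and reflection, $\eta'$ has positive real part in the right half-plane, and $|\eta'|\le1/(\mu|s|)$. Herglotz's theorem provides a positive measure $\beta$ on $[0,\infty)$, of mass less than 2, such that

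$$\eta'(s)=\int\frac{s\,d\beta(\tau)}{s^2+\tau^2},\qquad\mathrm{Im}\,\eta(s)=\frac12\int\arg(s^2+\tau^2)\,d\beta(\tau).$$

It follows that $\beta([0,t])\ge2b/\pi$. Keeping only $\tau\le t$ in the second integral, at $s=t+it$ and at $s=s_*$, we obtain

$$0.352\,b\le b_1\le b,\qquad b_1<\frac\pi2,\qquad\alpha\ge\frac b\pi\arg(s_*^2+1). \tag{B3}$$

Here we have used $(\tan^{-1}2)/\pi>0.352$, and $b_1\le b$ follows from $\mathrm{Im}\,\eta'\le0$. The inequality $\tan^{-1}2x\ge\pi x/[2(1+x)]$, valid for $x\ge0$, gives in addition

$$b_1\ge\tfrac\pi4\,t\,\eta'(t).$$

**Bounds on $\Lambda$.** On the segment from $it$ to $t+it$ we have $\mathrm{Re}\,\eta'\le1/(2\,\mathrm{Im}\,q)\le1/(2\mu t)$. Hence $\Lambda<1$.

By (3.2), $\eta'^{\,2}$ is a function of $s^2$ that is positive on the positive axis and has nonpositive imaginary part in the upper half-plane. It is therefore a Stieltjes function [15]:

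$$\eta'(s)^2=c+\int_0^\infty\frac{d\omega(v)}{s^2+v},\qquad c\ge0,\quad d\omega\ge0 .$$

Consequently $\eta'$ decreases on the positive axis, and $|\eta'(s)|^2\le\eta'(|s|)^2\,|s|/\mathrm{Re}\,s$. Thus

$$\Lambda\le t\eta'(t)\int_0^1(1+x^2)^{1/4}x^{-1/2}dx\le2.1\,t\eta'(t)\le2.68\,b_1 .$$

**Bound on $d_2$.** There are three cases.

(i) If $b\le\pi/2$, we write (B2) as

$$\frac{\cosh\Lambda-1}{\sin b\,\sin b_1}+\frac{K+K^{-1}}2,\qquad K=\frac{\tan(b/2)}{\tan(b_1/2)} .$$

We have $\cosh\Lambda-1\le0.544\Lambda^2$ and $\Lambda/\sin b_1\le1/\sin(1/2.68)$, so the first term is less than 4.1. Also $1\le K\le(2b/\pi)/(0.176\,b)<3.62$, so the second is less than 2.

(ii) If $\pi/2\le b\le2\pi/3$, then $b_1\ge0.552$, and (B2) gives $\cosh d_2<4.6$.

(iii) If $b\ge2\pi/3$, then $b_1\ge0.737$, and (B2) gives $\cosh d_2<3.4/\sin b$. By (4.2),

$$\arg(s_*^2+1)>\tan^{-1}(2Y/X)>\tan^{-1}(2/\sqrt m)>\chi\equiv1.107/\sqrt m .$$

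Combining (B3) with $b\le\pi-\alpha/2$, we find $\pi-b\ge\pi\chi/(2\pi+\chi)>0.47/\sqrt m$. Hence $\sin b>0.45/\sqrt m$.

In all three cases $\cosh d_2<7.6\sqrt m$.

**The integral.** We now use $e^{-d_i}\ge1/(2\cosh d_i)$, equation (B1), and $R^4>4$. This gives

$$\pi\Pi(\zeta_*)\ge\frac{4XY}{7.6\sqrt m\,R^4}\int_0^1\frac{t^2\,dt}{(1+t^4)(e^{2\pi t}+1)} .$$

The last integral is at least

$$\int_0^\infty\frac{(t^2-t^6)\,dt}{e^{2\pi t}+1}=\frac{3\,\zeta_{\rm R}(3)}{2(2\pi)^3}-\frac{2835\,\zeta_{\rm R}(7)}{4(2\pi)^7}>0.0054,$$

where $\zeta_{\rm R}$ is the Riemann zeta function. This proves Lemma 2.
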